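\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\iot}{\int_{\Omega_T}}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LH}{L^2(0,T;W^{1,2}(\Omega))}

\title[From dividing cells to Darcy and Hele-Shaw flows]{A limit theorem for an individual-based model of tissue growth: from dividing cells to Darcy and Hele-Shaw flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study cells of several phenotypes that repel one another at short range and that divide, die and change phenotype at pressure-dependent rates. The cells perform no Brownian motion. We let the population size $N$ tend to infinity and the interaction range $\ep$ tend to zero simultaneously. In every dimension $d$, and in the whole regime $N\ep^d\to\infty$, the limit is the degenerate cross-diffusion system of tissue growth with Darcy's law. If the pressure law stiffens at the same time, the limit is the Hele-Shaw model of tumor growth. The nonlinear terms are identified by comparing the energy balance of the cells with an energy identity for the limiting total density.
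\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\mathbb{R}^d/\mathbb{Z}^d$, $d\geq1$, and fix $T>0$ and an integer $K\geq 1$. Our subject is the microscopic origin of the problem
\begin{align}
\partial_tu_k-\mdiv(u_k\nabla p)&=\sum_{l=1}^KG_{kl}(p)u_l&&\text{in }\ot\equiv\Omega\times(0,T),\label{eq}\\
u_k(\cdot,0)&=u_k^0&&\text{on }\Omega,\quad k=1,\dots,K.\label{ic}
\end{align}
The pressure $p$ is tied to the total density $w=u_1+\dots+u_K$ either by the power law
\begin{equation}\label{power}
p=w^\gamma
\end{equation}
or by the incompressible law
\begin{equation}\label{hs}
w\leq1,\qquad p\geq0,\qquad p(1-w)=0.
\end{equation}

The microscopic model has a size parameter $N$ and three further parameters, which may depend on $N$: an interaction range $\ep$, a division distance $\delta$ and a stiffness $\gamma\geq1$. Each living cell has a position $x_i\in\Omega$, a phenotype $k_i\in\{1,\dots,K\}$ and mass $1/N$. With $V_\ep=\ep^{-d}V(\cdot/\ep)$, set
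\[
\mu_k^N=\frac1N\sum_{i:\,k_i=k}\delta_{x_i},\qquad \mu^N=\sum_k\mu^N_k,\qquad w_N=V_\ep*\mu^N,\qquad q_N=V_\ep*w_N^\gamma .
\]
The number $q_N(x_i)$ is the pressure felt by cell $i$. The cells move according to
\begin{equation}\label{ode}
\dot x_i=-\nabla q_N(x_i).
\end{equation}
In addition, a cell of phenotype $l$ located at $x$
\begin{itemize}
\item produces a new cell of phenotype $k$ at rate $b_{kl}(q_N(x))$, placed at $x+\delta z$, where $z$ is drawn from a density $\theta$;
\item dies at rate $m_l(q_N(x))$;
\item converts to a phenotype $k\neq l$ at rate $c_{kl}(q_N(x))$.
\end{itemize}
Assume:
\begin{enumerate}
\item[(H1)] $V$ and $\theta$ are smooth probability densities supported in the unit ball, and $V$ is even;
\item[(H2)] the rates are non-negative, bounded and Lipschitz on $[0,\infty)$, and
\[
G_{kl}=b_{kl}+c_{kl}\ \ (k\ne l),\qquad G_{ll}=b_{ll}-m_l-\sum_{k\neq l}c_{kl};
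\]
\item[(H3)] $0\leq u^0_k\in L^\infty(\Omega)$ and $w^0\equiv\sum_ku_k^0$ is not identically zero; at $t=0$ there are $n_0=\lfloor N\|w^0\|_1\rfloor$ independent cells, each of phenotype $k$ and position $x$ with probability $u_k^0(x)dx/\|w^0\|_1$;
\item[(H4)] as $N\to\infty$,
\[
\ep\to0,\qquad \frac\delta\ep\to0,\qquad \frac{\gamma^2}{N\ep^d}\to0,\qquad \gamma\ep^2|\ln\delta|\to0;
\]
\item[(H5)] one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma$ does not depend on $N$;
\item[(b)] $\gamma\to\infty$, $w^0\leq1$, and the net growth rates $G_l\equiv\sum_kG_{kl}=\sum_kb_{kl}-m_l$ are strictly decreasing, with $G_l(p_H)\leq0$ for some $p_H>0$ and all $l$.
\end{enumerate}
\end{enumerate}

For $K=2$ and the law \eqref{power}, system \eqref{eq} is the model of dividing and non-dividing cells studied in \cite{GPS,PX}. For $K=1$ and the law \eqref{hs}, it is the Hele-Shaw model of tumor growth of \cite{PQV}, and $p_H$ is a bound for the homeostatic pressure. When $\gamma=1$, \eqref{ode} is pairwise repulsion with potential $V_\ep*V_\ep$.

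The quantity $N\ep^d$ measures how many neighbors a cell has. In case (a), with $\delta=\ep^2$ for instance, (H4) asks only that $\ep\to0$ and $N\ep^d\to\infty$. In case (b), the third condition says that the sampling fluctuations of $w_N$, of size $(N\ep^d)^{-1/2}$, are small on the scale $1/\gamma$ of the pressure law. One may take $\ep=N^{-\beta/d}$ with $0<\beta<1$, $\delta=N^{-1/d}$, and $\gamma=N^\kappa$ with $0<\kappa<\min\{2\beta/d,(1-\beta)/2\}$.

Our aim is to derive \eqref{eq}--\eqref{ic}, with either pressure law, from this model in a single limit.

\begin{definition}
A collection $(u,p)=(u_1,\dots,u_K,p)$ is a weak solution if:
\begin{enumerate}
\item[(D1)] $u_k$ and $p$ are non-negative and bounded, $u_k$ is weakly continuous in time, and $p\in\LH$;
\item[(D2)] in case (a), \eqref{power} holds and $w^{\frac{\gamma+1}2}\in\LH$; in case (b), \eqref{hs} holds;
\item[(D3)] for each $k$ and each smooth $\varphi$ with $\varphi(\cdot,T)=0$,
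\[
\iot\left(-u_k\partial_t\varphi+u_k\nabla p\cdot\nabla\varphi\right)dxdt=\sum_l\iot G_{kl}(p)u_l\varphi\,dxdt+\io u_k^0\varphi(x,0)\,dx .
\]
\end{enumerate}
\end{definition}

Fix a sequence $\{\varphi_j\}$ dense in the unit ball of $C^1(\Omega)$ and put $\|\nu\|_*=\sum_j2^{-j}|\langle\nu,\varphi_j\rangle|$. This norm metrizes weak convergence on bounded sets of measures. We write $\iot\phi\,d\mu^N$ for $\int_0^T\io\phi\,d\mu^N(t)\,dt$, and similarly for other time-dependent measures.

\begin{theorem}\label{main}
Let \textup{(H1)--(H5)} hold. Then the set $\mathcal S$ of weak solutions is not empty, and
\begin{equation}\label{dist}
\begin{split}
\inf_{(u,p)\in\mathcal S}\bigg\{&\sup_{0\leq t\leq T}\sum_k\|\mu_k^N(t)-u_k(t)\|_*+\|w_N^\gamma-p\|_{L^1(\ot)}\\
&+\left|\iot|\nabla q_N|^2d\mu^N-\iot w|\nabla p|^2dxdt\right|\bigg\}\longrightarrow0
\end{split}
\end{equation}
in probability as $N\to\infty$.
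\end{theorem}

For $K=1$ the set $\mathcal S$ has one element (Corollary \ref{cor}). For $K\geq2$ we do not prove uniqueness, and the theorem says that all limit points are weak solutions. The initial data may have vacuum regions and interfaces between phenotypes.

The link between cell-based models and \eqref{eq} has been explored formally and numerically in \cite{BD,CLM,MP}. Doumic, Hecht, Hoffmann and Peurichard \cite{DHHP} consider repelling cells that grow and divide, and they take the limits $N\to\infty$ and $\ep\to0$ one after the other. Their second step is carried out only without growth and division, and they record the direct passage from cells to a macroscopic equation as an open problem. Theorem \ref{main} achieves this passage for finitely many phenotypes of equal size. It does not include their size variable.

The other rigorous results that we know are of three kinds. The first concerns particles that neither divide nor die. Oelschl\"ager \cite{O2} obtained the quadratic porous medium equation, assuming a smooth positive solution when $d>1$. The results of \cite{CEW,CJT} allow general data but need exponentially many particles in $1/\ep$. Very recently, the porous medium equation was derived in the full regime $N\ep^d\to\infty$ in \cite{FM}, and we claim no novelty for the case of one population with all rates zero. Results of the second kind involve births or growth, but the spreading is caused by random motion rather than by pressure \cite{O1,GQ}. Those of the third kind start from a continuum model. They include nonlocal-to-local limits \cite{DDMS,ES,LL} and incompressible limits \cite{PQV,LX,J,D}. To our knowledge, neither the reactive system \eqref{eq}, \eqref{power} nor the Hele-Shaw system \eqref{eq}, \eqref{hs} has previously been derived from repelling cells in one limit.

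The main difficulty lies in the products $\mu_k^N\nabla q_N$ and $G_{kl}(q_N)\mu^N_l$. Nothing regularizes the individual phenotypes, so $\mu_k^N$ converges only weakly. In case (b) the pressure has no evident compactness in time either. We use the idea of Price and Xu \cite{PX}. The total density solves a scalar equation in which one can pass to the limit without identifying the products. The limit equation has its own energy identity, and comparing it with the energy balance of the approximation forces strong convergence of the pressure gradient. Here the approximation is the cell system, and the conclusion is that the velocities of the cells converge strongly. The argument is related to the scheme of \cite{SS}. Versions of it for incompressible limits of continuum models appear in \cite{LX,J,D,LL}.

To start this argument one must find the equation for the total density. In continuum models this step rests on the entropy inequality, which bounds
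\begin{equation}\label{I}
I=\gamma\io w_N^{\gamma-1}|\nabla w_N|^2dx
\end{equation}
in $L^1(0,T)$; see \cite{LM,PX}. An empirical measure has infinite entropy. The energy cannot take its place, since clumps of coincident cells more than $2\ep$ apart do not move. We use instead the fact that $I$ is the main part of the rate at which \eqref{ode} expands volume in configuration space. For a fixed number of particles, this mechanism is due to Banerjee, Balasubramanian and Ghosal \cite{BBG} in the setting of Stein variational gradient descent; see also \cite{B}. We adapt it to a changing population by freezing the genealogy. This yields only $\gamma\ep^2I\to0$, with no uniform gradient bound. We recover spatial compactness of the pressure by the argument of Allard's strong constancy lemma \cite{A}, in the form used in \cite{DR}.

Section 2 contains two energy identities for the limit equations and the estimates for the cells. Section 3 contains the proof of Theorem \ref{main} and ends with the case $K=1$. Phenotypes with different mobilities, and the regime in which $N\ep^d$ stays bounded, are not treated.

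\section{The particle system}

We first prove the two identities that take the place of the chain rule in \cite{PX}.

\begin{lemma}\label{chain}
Let $\gamma\geq1$. Let $0\leq w\in L^{\gamma+1}(\ot)$ be weakly continuous on $[0,T]$ as a curve of measures, with $w(0)=w^0\in L^\infty(\Omega)$. Assume that, for some constant $B$,
\[
\partial_tw+\mdiv(wv)=R,\qquad wv=-\tfrac{\gamma}{\gamma+1}\nabla w^{\gamma+1},\qquad w|v|^2\in L^1(\ot),\qquad|R|\leq Bw .
\]
Then $w$ is bounded, $w^{\frac{\gamma+1}2}$ and $p=w^\gamma$ belong to $\LH$, $wv=-w\nabla p$, and
\begin{equation}\label{ida}
\io\frac{w^{\gamma+1}(T)}{\gamma+1}dx+\iot w|\nabla p|^2dxdt=\io\frac{(w^0)^{\gamma+1}}{\gamma+1}dx+\iot pR\,dxdt.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=\gamma+\frac12$. Differentiating $(w^{\gamma+1}+\tau)^{\alpha/(\gamma+1)}$ and letting $\tau\to0$ gives
\[
\nabla w^\alpha=-\tfrac\alpha\gamma\sqrt w\,v\in L^2(\ot).
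\]
Let a subscript $\eta$ denote convolution in $x$ with $V_\eta$. We claim that
\begin{equation}\label{poin}
\|\nabla (w_\eta)^\alpha\|_{L^2(\ot)}\leq C\|\nabla w^\alpha\|_{L^2(\ot)}.
\end{equation}
Fix $(x,t)$, and let $c^\alpha$ be the mean of $w^\alpha$ over $B_\eta(x)$. Jensen's inequality gives $w_\eta(x)\leq Cc$. Since $c^{\alpha-1}|w-c|\leq|w^\alpha-c^\alpha|$, Poincar\'e's inequality yields
\[
|\nabla(w_\eta)^\alpha(x)|\leq \frac{Cc^{\alpha-1}}{\eta^{d+1}}\int_{B_\eta(x)}|w-c|\leq\frac{C}{\eta^{d+1}}\int_{B_\eta(x)}|w^\alpha-c^\alpha|\leq\frac C{\eta^d}\int_{B_\eta(x)}|\nabla w^\alpha| .
\]
This proves \eqref{poin}, and so $\nabla(w_\eta)^\alpha\to\nabla w^\alpha$ weakly in $L^2(\ot)$. Next, $|(wv)_\eta|^2/w_\eta\leq(w|v|^2)_\eta$, where the quotient is $0$ if $w_\eta=0$. The generalized dominated convergence theorem then shows that $(wv)_\eta/\sqrt{w_\eta}\to\sqrt w\,v$ strongly in $L^2(\ot)$.

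Let $h\in C^2[0,\infty)$ satisfy $h''(s)=\gamma s^{\gamma-1}\chi(s)$ with $\chi$ bounded and continuous. The mollified equation gives
\[
\frac d{dt}\io h(w_\eta)\,dx=\frac\gamma\alpha\io\chi(w_\eta)\nabla(w_\eta)^\alpha\cdot\frac{(wv)_\eta}{\sqrt{w_\eta}}\,dx+\io h'(w_\eta)R_\eta\,dx .
\]
The choice $h(s)=s^{\gamma+1}/(\gamma+1)$ shows that $w(t)\in L^{\gamma+1}(\Omega)$ for every $t$. We may therefore integrate in time and let $\eta\to0$ for any $h$ as above:
\begin{equation}\label{hid}
\io h(w(t))\,dx+\int_0^t\!\io\chi(w)w|v|^2dxds=\io h(w^0)\,dx+\int_0^t\!\io h'(w)R\,dxds .
\end{equation}

For $r>\gamma+1$ and $j\geq1$, take $h(0)=0$ and $h'(s)=s^{r-1}(1+s/j)^{\gamma+1-r}$. Then $\chi$ is bounded and non-negative, and $sh'\leq rh$. Apply Gronwall's inequality and let $j\to\infty$ to get $\|w(t)\|_r\leq e^{Bt}\|w^0\|_r$. Hence $w$ is bounded.

Now take $\chi(s)=(s+\tau)^{-\gamma}$ and $h(1)=h'(1)=0$. Then $h\geq0$ and $|h'(s)|\leq\gamma|\ln s|$, so the right side of \eqref{hid} is bounded independently of $\tau$. Letting $\tau\to0$, we find that $w^{1-\gamma}|v|^2$ is integrable over $\{w>0\}$. Differentiating $(w^{\gamma+1}+\tau)^{1/2}$ now gives $w^{\frac{\gamma+1}{2}}\in\LH$. As $w$ is bounded and $\gamma\geq1$, we also have $p\in\LH$ and $wv=-w\nabla p$. Finally, \eqref{ida} is \eqref{hid} with $\chi=1$ and $h(0)=h'(0)=0$.
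\end{proof}

\begin{lemma}\label{compl}
Let $0\leq w\leq1$, $p\in\LH$ and $R\in L^2(\ot)$ satisfy $\partial_tw=\Delta p+R$. If $0\leq\zeta\in\LH$ and $\zeta(1-w)=0$, then
\begin{equation}\label{idb}
\iot\nabla p\cdot\nabla\zeta\,dxdt=\iot R\zeta\,dxdt .
\end{equation}
\end{lemma}

\begin{proof}
For $h$ of either sign and almost every $t$ with $t,t+h\in(0,T)$,
\[
\left\langle\int_t^{t+h}(\Delta p+R)\,ds,\zeta(t)\right\rangle=\io\zeta(t)\big(w(t+h)-1\big)dx\leq0 .
\]
Divide by $h$ and integrate in $t$. The limits $h\downarrow0$ and $h\uparrow0$ give the two inequalities in \eqref{idb}.
\end{proof}

Taking $\zeta=\varphi p$, we see that in case (b) every weak solution satisfies the complementarity relation $p\,(\Delta p+\sum_lG_l(p)u_l)=0$.

We now construct the process. Let $B$ bound the total event rate of one cell. Start with $n_0$ \emph{slots}, occupied by the initial cells. Each slot, occupied or not, rings at rate $B$, and each ring creates a new slot. The slots form a Yule process $\mathcal Y$, which we take independent of the initial cells. The number $n_*$ of slots at time $T$ is a sum of $n_0$ independent geometric variables, so
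\begin{equation}\label{yule}
\E n_*^r\leq C_rN^r\quad\text{for every }r\geq1 .
\end{equation}
Each new slot $j$ carries an independent displacement $Z_j$ with density $\delta^{-d}\theta(\cdot/\delta)$. When an occupied slot rings, an independent uniform variable selects a birth, a death or a conversion, each with probability equal to its current rate divided by $B$. Otherwise nothing happens. A newborn cell occupies the new slot $j$, and its position is that of its mother plus $Z_j$.

Set $\lambda=\|V\|_\infty/(N\ep^d)$ and $a_y=N^{-1}V_\ep(\cdot-y)$. Then $w_N=\sum_ia_{x_i}$ and $0\leq a_y\leq\lambda$. We take $N$ so large that $\delta\leq\ep\leq\frac18$ and $\gamma^2\lambda\leq1$. The letter $C$ denotes constants independent of $N$. Define
\begin{gather*}
M=\mu^N(\Omega),\qquad Y=\io w_N^{\gamma+1}dx=\io q_N\,d\mu^N,\qquad F=\frac Y{\gamma+1},\qquad D=\io|\nabla q_N|^2d\mu^N,\\
J_k^N=-\nabla q_N\,\mu_k^N,\qquad R_k^N=\sum_lG_{kl}(q_N)\mu_l^N,\qquad J^N=\sum_kJ_k^N,\qquad R^N=\sum_lG_l(q_N)\mu_l^N .
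\end{gather*}
Since $\gamma\geq1$, $F$ is a $C^2$ function of the positions, and \eqref{ode} reads $\dot x_i=-N\nabla_{x_i}F$. Thus the motion between rings is well defined, and along it $\dot F=-D$.

Let $\mathcal L$ be the generator of the process and $\Gamma\Phi=\mathcal L\Phi^2-2\Phi\mathcal L\Phi$. That is, $\Gamma\Phi$ is the sum of the squared jumps of $\Phi$, weighted by their rates. For fixed $N$, every functional used below is bounded by a polynomial in $n_*$, so Dynkin's formula applies. Put $F^0=\io(w^0)^{\gamma+1}dx/(\gamma+1)$ in case (a) and $F^0=0$ in case (b).

\begin{lemma}\label{energy}
We have
\[
\E\sup_{t\leq T}M^2+\sup_{t\leq T}\E Y^2+\E\int_0^TD\,dt\leq C,\qquad
\E\left|F(T)+\int_0^TD\,dt-\iot q_N\,dR^N-F^0\right|\to0 .
\]
\end{lemma}

\begin{proof}
The bound on $M$ follows from \eqref{yule}.

\emph{The initial energy.} Let $A=\|w^0\|_\infty$. At a fixed point of $\Omega$, $\xi=w_N(\cdot,0)$ is a sum of independent variables with values in $[0,\lambda]$, and $\E\xi\leq A$. For $s\geq0$ and an integer $r\geq1$, independence gives
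\[
\E(\xi+s)^r=s\,\E(\xi+s)^{r-1}+\E\big[\xi(\xi+s)^{r-1}\big]\leq(A+s)\,\E(\xi+s+\lambda)^{r-1}.
\]
Hence $\E\xi^r\leq(A+r\lambda)^r$. Take $r=\lceil2\gamma+2\rceil$. In case (b), $A\leq1$, and the bound is at most $e^{r^2\lambda}\leq C$. So in both cases
\[
\E Y^2(0)\leq\E\io w_N^{2\gamma+2}(x,0)\,dx\leq C .
\]
In case (b) this gives $\E F(0)\to0$. In case (a), the variance of $\xi$ is at most $A\lambda$, so $\E\|w_N(0)-w^0\|_2^2\to0$. By interpolation, $\E\|w_N(0)-w^0\|_{\gamma+1}^{\gamma+1}\to0$. In both cases $\E|F(0)-F^0|\to0$.

\emph{The jumps.} Because $\gamma\lambda\leq1$, we have $(s+\lambda)^{\gamma-1}\leq e(1+s^\gamma)$ for $s\geq0$. By Taylor's formula, adding or removing a cell at $y$ changes $F$ by $\pm q_N(y)/N+\varrho$, where
\begin{equation}\label{jump}
0\leq\varrho\leq\frac\gamma2\io(w_N+\lambda)^{\gamma-1}a_y^2\,dx\leq\frac{C\gamma\lambda}{N}\big(1+q_N(y)\big).
\end{equation}
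Conversions do not change $F$. Next, $\mu^N(B_{2\ep}(y))\leq\int_{B_{3\ep}(y)}w_Ndx$. For $|z|\leq\delta$, the inequalities of H\"older and Young therefore give
\begin{equation}\label{shift}
\io|q_N(x+z)-q_N(x)|\,d\mu^N(x)\leq\frac{C\delta}{\ep}\io w_N^\gamma(y)\,\ep^{-d}\mu^N(B_{2\ep}(y))\,dy\leq\frac{C\delta}\ep Y .
\end{equation}
We also have $\|q_N\|_\infty\leq N\lambda(1+Y)$ and $N\lambda\geq1$. Summing over the cells and using \eqref{jump} and \eqref{shift}, we obtain
\begin{gather}
\left|\mathcal LF+D-\io q_N\,dR^N\right|\leq C\left(\gamma\lambda+\frac\delta\ep\right)(M+Y),\label{LF}\\
\Gamma F\leq\frac CN(1+\|q_N\|_\infty)(M+Y)\leq C\lambda(1+M+Y)^2.\label{GF}
\end{gather}

\emph{The moment bound.} Note that $\mathcal LY^2=2(\gamma+1)Y\mathcal LF+(\gamma+1)^2\Gamma F$. In case (a), $|\io q_NdR^N|\leq BY$, so $\mathcal LY^2\leq C(1+M^2+Y^2)$. In case (b) there is $c_0>0$ such that $sG_l(s)\leq C-c_0s$ for all $s\geq0$ and all $l$. Then $\io q_NdR^N\leq CM-c_0Y$. Since $\gamma\lambda+\delta/\ep\to0$, for large $N$ we get
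\[
\mathcal LY^2\leq(\gamma+1)\big[C(1+M^2)-c_0Y^2\big].
\]
In either case, Gronwall's inequality gives $\E Y^2(t)\leq C$ on $[0,T]$.

Finally, $F(T)-F(0)-\int_0^T\mathcal LF\,dt$ has mean zero. By \eqref{GF}, its variance is at most $C\lambda$. The remaining assertions now follow from \eqref{LF}.
\end{proof}

The next lemma is our substitute for the entropy inequality.

\begin{lemma}\label{liouville}
With $I$ as in \eqref{I},
\[
\gamma\ep^2\,\E\int_0^TI\,dt\leq C\left(\gamma\ep^2|\ln\delta|+\gamma^2\lambda\right).
\]
\end{lemma}

\begin{proof}
The divergence of the vector field in \eqref{ode}, taken with respect to the positions of all living cells, is
\[
-N\sum_i\Delta_{x_i}F=-N\io w_N^\gamma\Delta w_N\,dx-NS=N(I-S),\qquad S=\gamma\io w_N^{\gamma-1}\sum_i|\nabla a_{x_i}|^2dx .
\]
As $V\geq0$ has bounded second derivatives, $|\nabla V|^2\leq CV$. Hence $|\nabla a_y|^2\leq C\lambda\ep^{-2}a_y$, and
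\begin{equation}\label{S}
S\leq C\gamma\lambda\ep^{-2}(1+Y).
\end{equation}

Condition on the Yule process $\mathcal Y$ up to time $T$. Let $Z\in\Omega^{n_*}$ list the $n_0$ initial positions and the displacements $Z_j$ of the other slots. Its conditional density is at most $\Lambda^{n_*}$, where
\[
\Lambda=\max\{\|w^0\|_\infty/\|w^0\|_1,\ \delta^{-d}\|\theta\|_\infty\}.
\]
A \emph{history} $\sigma$ assigns to each ring one of the outcomes ``birth'', ``death'' or ``neither'', with ``neither'' at all rings of empty slots. There are at most $3^{n_*}$ histories.

For a fixed history, define $\Psi_\sigma:\Omega^{n_*}\to\Omega^{n_*}$ by running the following evolution up to time $T$. Between rings, the coordinates of occupied slots follow \eqref{ode} and the other coordinates do not move. At a birth from slot $i$ into slot $j$, the coordinate $z_j$ is replaced by $z_i+z_j$. At a death, no coordinate changes and the slot becomes empty. Phenotypes play no role here, since they do not enter \eqref{ode}.

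The map $\Psi_\sigma$ is a composition of flows of $C^1$ vector fields and of shears with determinant one. It is therefore a diffeomorphism of $\Omega^{n_*}$. By Liouville's formula its Jacobian is $e^{A_\sigma}$, where $A_\sigma(Z)=N\int_0^T(I-S)\,dt$ is computed along this evolution. Consequently
\[
\int_{\Omega^{n_*}}e^{A_\sigma(Z)}dZ=1 .
\]
For the actual process, $\mathcal A=N\int_0^T(I-S)\,dt$ equals $A_\sigma(Z)$ for the history that occurs. Thus $e^{\mathcal A}\leq\sum_\sigma e^{A_\sigma(Z)}$, and
\[
\E\big[e^{\mathcal A}\mid\mathcal Y\big]\leq(3\Lambda)^{n_*}.
\]
Jensen's inequality and \eqref{yule} give $\E\mathcal A\leq\ln(3\Lambda)\,\E n_*\leq CN|\ln\delta|$. Combine this with \eqref{S} and Lemma \ref{energy} to finish the proof.
\end{proof}

It remains to write the equations for the cells in macroscopic form. Set
\[
\pi_N=\frac\gamma{\gamma+1}w_N^{\gamma+1},\qquad e_k^N(t)=\mu_k^N(t)-u_k^0+\int_0^t\left(\mdiv J_k^N-R_k^N\right)ds .
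\]

\begin{lemma}\label{macro}
We have $\E\sup_{t\leq T}\|e_k^N(t)\|_*\leq C(\delta+N^{-1/2})$. Moreover, at each time there is a matrix-valued measure $\Sigma_N$ such that
\begin{equation}\label{stress}
J^N=-\nabla\pi_N-\mdiv\Sigma_N,\qquad|\Sigma_N|(\Omega)\leq C\ep\sqrt{\gamma IY}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|\varphi\|_{C^1}\leq1$. Then
\[
\big|\mathcal L\langle\mu_k^N,\varphi\rangle-\langle J_k^N,\nabla\varphi\rangle-\langle R_k^N,\varphi\rangle\big|\leq C\delta M,\qquad\Gamma\langle\mu_k^N,\varphi\rangle\leq\frac{CM}N .
\]
By (H3), $\E|\langle\mu^N_k(0)-u_k^0,\varphi\rangle|\leq CN^{-1/2}$. Doob's inequality gives the first assertion.

For a $C^1$ vector field $\xi$, we use $\nabla q_N=V_\ep*\nabla w_N^\gamma$ and $w_N\nabla w_N^\gamma=\nabla\pi_N$ to write
\[
\io\xi\cdot dJ^N=\io\pi_N\mdiv\xi\,dy-\sum_i\io a_{x_i}(y)\big(\xi(x_i)-\xi(y)\big)\cdot\nabla w_N^\gamma(y)\,dy .
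\]
In absolute value, the sum is at most
\[
\ep\|\nabla\xi\|_\infty\io w_N|\nabla w_N^\gamma|\,dy\leq\ep\|\nabla\xi\|_\infty\sqrt{\gamma IY}.
\]
The Hahn--Banach and Riesz theorems now produce $\Sigma_N$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We reduce the theorem to a deterministic statement, which is then proved in four lemmas. Put
\begin{align*}
\mathcal B_N&=\sup_{t\leq T}M+\int_0^T(Y^2+D)\,dt,\\
\mathcal E_N&=\sum_k\sup_{t\leq T}\|e_k^N\|_*+\ep\int_0^T\sqrt{\gamma IY}\,dt+\left|F(T)+\int_0^TD\,dt-\iot q_N\,dR^N-F^0\right| .
\end{align*}
Lemmas \ref{energy}--\ref{macro} and (H4) give
\begin{equation}\label{prob}
\E\mathcal B_N\leq C,\qquad\E\mathcal E_N\to0 .
\end{equation}
Until the end of Lemma \ref{strong}, we fix one realization of the process for each $N$ in some infinite set, and we assume that
\begin{equation}\label{good}
\mathcal B_N\leq L,\qquad\mathcal E_N\to0 .
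\end{equation}
Constants may now depend on $L$, and subsequences are not relabeled.

Since $|J_k^N|(\Omega)\leq\sqrt{MD}$ and $|R_k^N|\leq B\mu^N$, we have
\[
\|\mu_k^N(t)-\mu_k^N(s)\|_*\leq C|t-s|^{1/2}+2\mathcal E_N .
\]
By the Arzel\`a--Ascoli argument, a subsequence satisfies
\begin{equation}\label{unif}
\sup_{t\leq T}\|\mu_k^N(t)-u_k(t)\|_*\to0,
\end{equation}
where the $u_k$ are weakly continuous curves of non-negative measures. We may also assume that $J_k^N\to J_k$ and $R_k^N\to R_k$ weakly as measures on $\overline{\ot}$. The definition of $e^N_k$ gives
\begin{equation}\label{lim}
\partial_tu_k+\mdiv J_k=R_k,\qquad u_k(0)=u_k^0 .
\end{equation}
Let $w=\sum_ku_k$, $J=\sum_kJ_k$ and $R=\sum_kR_k$. Then $|R|\leq Bw$. For continuous vector fields $\xi$ we have $D\geq2\io\xi\cdot dJ^N-\io|\xi|^2d\mu^N$. Passing to the limit and taking the supremum over $\xi$, we find $v$ such that
\begin{equation}\label{lsc}
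J=wv,\qquad\iot|v|^2\,dw\leq\liminf_{N\to\infty}\int_0^TD\,dt .
\end{equation}
We shall use twice the following consequence of the evenness of $V$. If $\phi$ is Lipschitz on $\Omega$, then
\begin{equation}\label{transfer}
\io|q_N-\phi|\,d\mu^N\leq\io|w_N^\gamma-\phi|\,w_N\,dx+\ep M\|\nabla\phi\|_\infty .
\end{equation}

\begin{lemma}\label{allard}
The sequence $\{\pi_N\}$ is uniformly integrable on $\ot$, and
\begin{equation}\label{trans}
\lim_{\eta\to0}\limsup_{N\to\infty}\sup_{|h|\leq\eta}\|\pi_N(\cdot+h,\cdot)-\pi_N\|_{L^1(\ot)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Green function of $-\Delta$ on $\Omega$. By \eqref{stress}, at each time $\pi_N=g_N+r_N$, where
\[
g_N=\io\pi_N\,dx+\sum_j\partial_j\mathcal G*(J^N)_j,\qquad r_N=\sum_{i,j}\partial_i\partial_j\mathcal G*(\Sigma_N)_{ij}.
\]
Since $\nabla\mathcal G\in L^{1+1/d}(\Omega)$, we have $\|g_N(t)\|_{1+1/d}\leq Y+C\sqrt{MD}$. Thus $\{g_N\}$ is bounded in $L^{1+1/d}(\ot)$. It satisfies \eqref{trans} because translation is continuous in $L^1$ at $\nabla\mathcal G$. It is therefore enough to prove that $r_N\to0$ in $L^1(\ot)$.

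Convolution with $\partial_i\partial_j\mathcal G$ is of weak type $(1,1)$, by the Calder\'on--Zygmund theorem \cite[Chapter II]{St}. Apply this to mollifications of $\Sigma_N$ and remove the mollification, which is possible since $r_N(t)\in L^1(\Omega)$. After integration in time we get, for $s>0$,
\[
|\{(x,t):|r_N|>s\}|\leq\frac{C\ep}s\int_0^T\sqrt{\gamma IY}\,dt\to0 .
\]
So $r_N\to0$ in measure. Since $\pi_N\geq0$, we have $r_N^-\leq|g_N|$, and Vitali's theorem gives $r_N^-\to0$ in $L^1(\ot)$. But $r_N(t)$ has mean zero. Hence $\|r_N\|_1=2\|r_N^-\|_1\to0$.
\end{proof}

We may now assume that $\pi_N\to\pi$ weakly in $L^1(\ot)$. By \eqref{stress},
\begin{equation}\label{Jpi}
J=wv=-\nabla\pi .
\end{equation}
The next two lemmas identify $\pi$.

\begin{lemma}\label{casea}
In case \textup{(a)}, $w_N\to w$ in $L^{\gamma+1}(\ot)$, and all conclusions of Lemma \ref{chain} hold with $p=w^\gamma$. For every $\psi\in C^1(\overline{\ot})$,
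\begin{equation}\label{qa}
\limsup_{N\to\infty}\iot|q_N-\psi|\,d\mu^N\leq\iot w|p-\psi|\,dxdt .
\end{equation}
\end{lemma}

\begin{proof}
For $s,s'\geq0$ we have $|s-s'|^{\gamma+1}\leq|s^{\gamma+1}-s'^{\gamma+1}|$. So \eqref{trans} gives
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\|w_N-V_\eta*w_N\|_{L^{\gamma+1}(\ot)}=0 .
\]
For fixed $\eta$, $V_\eta*w_N\to V_\eta*w$ uniformly, by \eqref{unif}. Thus $\{w_N\}$ is a Cauchy sequence in $L^{\gamma+1}(\ot)$, and its limit is $w$. In particular $\pi=\frac\gamma{\gamma+1}w^{\gamma+1}$. By \eqref{lim}, \eqref{lsc} and \eqref{Jpi}, Lemma \ref{chain} applies. Finally, \eqref{qa} follows from \eqref{transfer}.
\end{proof}

\begin{lemma}\label{caseb}
In case \textup{(b)}, set $p=\pi$. Then \eqref{hs} holds, $p\in\LH$, and $wv=-\nabla p=-w\nabla p$. Furthermore,
\begin{gather}
\|w_N^\gamma-\pi_N\|_{L^1(\ot)}\to0,\label{same}\\
\lim_{\eta\to0}\limsup_{N\to\infty}\iot|q_N-V_\eta*\pi_N|\,d\mu^N=0,\label{qb}\\
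\iot\phi\,q_N\,d\mu_l^N\to\iot\phi\,p\,u_l\,dxdt\quad\text{for all }\phi\in C(\overline{\ot})\text{ and all }l.\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau>0$, the set $\{w_N>1+\tau\}$ has measure at most $C(1+\tau)^{-\gamma}$, which tends to $0$. Lemma \ref{allard} then gives
\begin{equation}\label{tail}
\int_{\{w_N>1+\tau\}}w_N^{\gamma+1}dxdt\to0 .
\end{equation}
It follows that $w\leq1$. For $s\geq0$,
\[
\left|s^\gamma-\frac\gamma{\gamma+1}s^{\gamma+1}\right|\leq s^\gamma|1-s|+\frac{s^{\gamma+1}}{\gamma+1}\leq\frac1\gamma+\left(\tau+\frac1{\gamma+1}\right)s^{\gamma+1}+s^{\gamma+1}\mathbf 1_{\{s>1+\tau\}} .
\]
Together with \eqref{tail}, this proves \eqref{same}.

Put $\psi_N=V_\eta*\pi_N$, so that $\|\psi_N(t)\|_{C^1}\leq C_\eta Y$. Use \eqref{transfer} with $\phi=\psi_N$, and split the domain according to whether $w_N\leq2$. Since $\int_{\{w_N(t)>2\}}w_Ndx\leq2^{-\gamma}Y$, we obtain
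\begin{align*}
\iot|q_N-\psi_N|\,d\mu^N\leq{}&2\|w_N^\gamma-\pi_N\|_1+2\|\pi_N-\psi_N\|_1+\int_{\{w_N>2\}}w_N^{\gamma+1}dxdt\\
&+C_\eta2^{-\gamma}\int_0^TY^2dt+C_\eta\ep L\int_0^TY\,dt .
\end{align*}
Now \eqref{qb} follows from \eqref{same}, \eqref{trans} and \eqref{tail}.

For fixed $\eta$, $V_\eta*(\phi\mu_l^N)\to V_\eta*(\phi u_l)$ uniformly on $\ot$, by \eqref{unif}. Hence
\[
\iot\phi\,\psi_N\,d\mu_l^N=\iot\pi_N\,V_\eta*(\phi\mu_l^N)\,dxdt\to\iot(V_\eta*p)\,\phi\,u_l\,dxdt .
\]
Let $\eta\to0$, and use \eqref{qb} and $u_l\leq1$. This gives \eqref{prod}.

Take $\phi=1$ in \eqref{prod} and sum over $l$. The left side becomes $\frac{\gamma+1}\gamma\iot\pi_N\,dxdt$, which tends to $\iot p\,dxdt$. Therefore $\iot p(1-w)\,dxdt=0$, and \eqref{hs} follows. By \eqref{lsc} and \eqref{Jpi}, $\nabla p=-wv\in L^2(\ot)$. The spatial mean of $p$ lies in $L^2(0,T)$, because $\io\pi_Ndx\leq Y$. So $p\in\LH$. Finally, $\nabla p=0$ a.e.\ on $\{p=0\}$, whence $\nabla p=w\nabla p$.
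\end{proof}

At this stage we know the total flux, but neither the separate fluxes $J_k$ nor the sources $R_k$. The following lemma is the analogue for cells of \cite[Lemma 3.3]{PX}. Write $\omega(s)=\min\{|s|,1\}$.

\begin{lemma}\label{strong}
In both cases,
\begin{equation}\label{kin}
\int_0^TD\,dt\to\iot w|\nabla p|^2dxdt,
\end{equation}
and $w_N^\gamma\to p$ in $L^1(\ot)$. For every $\kappa>0$ there is a non-negative $\psi\in C^1(\overline{\ot})$ with
\begin{equation}\label{qs}
\|p-\psi\|_{L^1(\ot)}\leq\kappa,\qquad\limsup_{N\to\infty}\iot\omega(q_N-\psi)\,d\mu^N\leq\kappa .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lsc} and the last two lemmas,
\begin{equation}\label{below}
\liminf_{N\to\infty}\int_0^TD\,dt\geq\iot w|\nabla p|^2dxdt .
\end{equation}

\emph{Case} (a). The convergence of $w_N^\gamma$ and \eqref{qs} follow from Lemma \ref{casea}, since $w$ is bounded. We have $|R^N|\leq B\mu^N$ and $|R|\leq Bw$. Approximating $p$ by $\psi$ in \eqref{qa} therefore gives $\iot q_NdR^N\to\iot pR\,dxdt$. By weak lower semicontinuity, $\liminf F(T)\geq\io w^{\gamma+1}(T)\,dx/(\gamma+1)$. Since $\mathcal E_N\to0$,
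\[
\limsup_{N\to\infty}\int_0^TD\,dt\leq F^0-\io\frac{w^{\gamma+1}(T)}{\gamma+1}dx+\iot pR\,dxdt=\iot w|\nabla p|^2dxdt,
\]
where the equality is \eqref{ida}. This proves \eqref{kin}.

\emph{Case} (b). For $0\leq\psi\in C^1(\overline{\ot})$, define
\[
Q_N(\psi)=\sum_l\iot\big(G_l(\psi)-G_l(q_N)\big)(q_N-\psi)\,d\mu_l^N .
\]
This is non-negative, because each $G_l$ is decreasing. By \eqref{prod},
\begin{align*}
\iot q_N\,dR^N+Q_N(\psi)&=\sum_l\iot G_l(\psi)(q_N-\psi)\,d\mu_l^N+\iot\psi\,dR^N\\
&\to\sum_l\iot G_l(\psi)(p-\psi)u_l\,dxdt+\iot\psi R\,dxdt .
\end{align*}
The limit is at most $\iot pR\,dxdt+2B\|p-\psi\|_1$. Lemma \ref{compl} with $\zeta=p$ gives
\[
\iot pR\,dxdt=\iot|\nabla p|^2dxdt=\iot w|\nabla p|^2dxdt .
\]
Since $F(T)\geq0=F^0$ and $\mathcal E_N\to0$, we conclude that
\[
\limsup_{N\to\infty}\left(\int_0^TD\,dt+Q_N(\psi)\right)\leq\iot w|\nabla p|^2dxdt+2B\|p-\psi\|_1 .
\]
As $\psi$ is arbitrary, this and \eqref{below} give \eqref{kin}. They also give $\limsup Q_N(\psi)\leq2B\|p-\psi\|_1$.

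For $\Lambda,\tau>0$, let
\[
c=\tau\min_l\min_{0\leq s\leq\Lambda}\big(G_l(s)-G_l(s+\tau)\big),
\]
which is positive by strict monotonicity. For all $s,s'\geq0$ and all $l$,
\[
\omega(s-s')\leq\tau+\frac{s'}\Lambda+\frac1c\big(G_l(s')-G_l(s)\big)(s-s') .
\]
If $\|p-\psi\|_1\leq1$, it follows that
\[
\limsup_{N\to\infty}\iot\omega(q_N-\psi)\,d\mu^N\leq\tau LT+\frac{\|p\|_1+1}\Lambda+\frac{2B}c\|p-\psi\|_1 .
\]
Choose first $\tau$ and $\Lambda$, and then $\psi$, to obtain \eqref{qs}.

It remains to prove that the pressures converge strongly. Take $\psi$ from \eqref{qs}, and let $\psi_N=V_\eta*\pi_N$. The function $\omega$ is subadditive and Lipschitz, so for fixed $\eta$ and $\psi$,
\begin{align*}
\iot\omega(\psi_N-\psi)\,w_N\,dxdt&=\iot\omega(\psi_N-\psi)\,d\mu^N+o(1)\\
&\leq\iot|\psi_N-q_N|\,d\mu^N+\iot\omega(q_N-\psi)\,d\mu^N+o(1).
\end{align*}
The integral of $\omega(\pi_N-p)$ over $\{w_N\geq\frac12\}$ is at most twice the left side plus $\|\pi_N-\psi_N\|_1+\kappa$. By \eqref{trans}, \eqref{qb} and \eqref{qs}, with $\eta$ and $\kappa$ arbitrary, this integral tends to $0$. On $\{w_N<\frac12\}$ we have $\pi_N\leq2^{-\gamma}$. Hence $(\pi_N-p)^+\to0$ in measure, and then in $L^1(\ot)$ by uniform integrability. Since $\iot(\pi_N-p)\,dxdt\to0$, we get $\pi_N\to p$ in $L^1(\ot)$. An appeal to \eqref{same} completes the proof.
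\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that the limit $(u,p)$ obtained under \eqref{good} is a weak solution. Let $\xi$ be a continuous vector field on $\overline{\ot}$. Expand the square, and use \eqref{kin} and $J=-w\nabla p$, to get
\[
\iot|\nabla q_N-\xi|^2d\mu^N\to\iot w|\nabla p-\xi|^2dxdt .
\]
Now $|J_k^N+\xi\mu_k^N|\leq|\nabla q_N-\xi|\,\mu^N$. So the total variation of $J_k+\xi u_k$ is at most $C\|\sqrt w(\nabla p-\xi)\|_{L^2(\ot)}$. Letting $\xi\to\nabla p$ in $L^2(\ot)$ gives
\[
J_k=-u_k\nabla p .
\]
By (H2), $|G_{kl}(s)-G_{kl}(s')|\leq C\omega(s-s')$. With $\psi$ from \eqref{qs}, we see that
\[
\Big\|R_k-\sum_lG_{kl}(\psi)u_l\Big\|_{1}+\Big\|\sum_l\big(G_{kl}(\psi)-G_{kl}(p)\big)u_l\Big\|_1\leq C\kappa .
\]
Hence $R_k=\sum_lG_{kl}(p)u_l$, and \eqref{lim} becomes (D3).

Conditions (D1) and (D2) have already been verified, except for the boundedness of $p$ in case (b). For this, take $\zeta=(p-p_H)^+$ in Lemma \ref{compl}, which gives $\iot|\nabla\zeta|^2dxdt=\iot R\zeta\,dxdt$. Where $\zeta>0$ we have $w=1$ and $R=\sum_lG_l(p)u_l<0$. Thus $\zeta=0$, that is, $p\leq p_H$.

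Let $\mathcal D_N$ denote the infimum in \eqref{dist}. It is a random variable, because by separability it may be taken over a countable subset of $\mathcal S$. We have proved that every sequence of realizations satisfying \eqref{good} has a subsequence along which $\mathcal D_N\to0$. Such sequences exist by \eqref{prob}, so $\mathcal S$ is not empty.

Suppose that $\mathbb P(\mathcal D_N>\tau)>\tau$ for some $\tau>0$ and infinitely many $N$. By \eqref{prob}, there are $L$ and $\tau_N\to0$ such that the event $\{\mathcal B_N\leq L,\ \mathcal E_N\leq\tau_N\}$ has probability greater than $1-\tau$ for large $N$. For infinitely many $N$ we can then choose a realization in this event with $\mathcal D_N>\tau$. These realizations satisfy \eqref{good}, which is a contradiction.
\end{proof}

For a single phenotype the limit is deterministic. The uniqueness argument below is the classical duality method, as used in \cite{PQV}. We include it because our class of solutions differs from the one considered there.

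\begin{corollary}\label{cor}
Let \textup{(H1)--(H5)} hold with $K=1$. Then there is exactly one weak solution $(w,p)$, and
\[
\sup_{t\leq T}\|\mu^N(t)-w(t)\|_*+\|w_N^\gamma-p\|_{L^1(\ot)}\to0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
Only uniqueness needs proof. Write $G=G_{11}$. Let $\pi=\frac\gamma{\gamma+1}w^{\gamma+1}$ in case (a) and $\pi=p$ in case (b). The equation becomes
\[
\partial_tw=\Delta\pi+G(0)w-H(\pi).
\]
In case (a), $H(\pi)=w(G(0)-G(w^\gamma))$, which is locally Lipschitz in $\pi$ because its derivative in $w$ is $O(w^\gamma)$. In case (b), $H(\pi)=G(0)-G(\pi)$, which is Lipschitz and strictly increasing.

Given two solutions, put $z=e^{-G(0)t}(w_1-w_2)$ and $y=e^{-G(0)t}(\pi_1-\pi_2)$. Then
\[
\partial_tz=\Delta y-cy,\qquad z(0)=0,\qquad zy\geq0,
\]
with $c$ bounded. In case (a), $|y|\leq C|z|$. In case (b), $c\geq0$, and $c>0$ where $y\neq0$.

Let $\tilde c$ be smooth with $\|\tilde c\|_\infty\leq\|c\|_\infty$, and non-negative in case (b). Let $a>0$ be smooth, and bounded above by a fixed constant in case (a). For $\psi\in C_c^\infty(\ot)$, solve
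\[
\partial_t\phi+a(\Delta\phi-\tilde c\phi)=\psi,\qquad\phi(T)=0 .
\]
The maximum principle gives $|\phi|\leq C$, with $C$ independent of $a$ and $\tilde c$. Multiplying by $\Delta\phi-\tilde c\phi$ and integrating by parts gives
\[
\iot a(\Delta\phi-\tilde c\phi)^2dxdt\leq C(\tilde c),
\]
with $C(\tilde c)$ independent of $a$. Testing the equation for $z$ with $\phi$, we obtain
\[
\left|\iot z\psi\,dxdt\right|\leq\left(C(\tilde c)\iot\frac{(y-az)^2}a\,dxdt\right)^{1/2}+C\|c-\tilde c\|_1 .
\]
By smooth approximation, this inequality holds for $a=(|y|+\tau)/(|z|+\tau)$ with $\tau>0$. For this choice, $zy\geq0$ implies $(y-az)^2/a\leq\tau(|y|+|z|)$. Let $\tau\to0$, and then let $\tilde c\to c$ in $L^1(\ot)$. We find $z=0$, which settles case (a). In case (b) we are left with $\Delta y=cy$, and testing with $y$ gives $y=0$.
\end{proof}

\end{document}
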